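\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\medskip}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}[1][Proof]{\medskip\noindent\textit{#1.}\ }
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\begin{document}

\begin{center}
\large \textbf{Optimal Set-Stabilizers in Solvable Permutation Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{ABSTRACT}

\noindent Every finite solvable permutation group $G$ of degree $n$ has a set-stabilizer that embeds in a direct power of $S_3\wr S_2$, one that embeds in a direct power of $S_4$, one of order at most $|G|^{\log 24/\log 1152}$, and one of order at most $(2^{27}3^{10})^{n/64}$. Both bounds are attained. If every such $G$ has a set-stabilizer with a given property, and that property is preserved by subgroups and direct products, then this follows from one of the two embeddings.

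\head{1. Introduction}

Throughout this paper $(G,\Omega)$ is a solvable permutation group on a finite set, and $G_\Delta$ is the setwise stabilizer of $\Delta\subseteq\Omega$. How small can $G_\Delta$ be made by a suitable choice of $\Delta$? We give sharp answers for three meanings of ``small''.

One can arrange that $G_\Delta=1$ when $|G|$ is odd [2], but not in general. Gluck [3, Theorem A] found a set-stabilizer $S$ for which $O^2(S)$ is an elementary abelian 3-group; this places no restriction on the Sylow 2-subgroups of $S$. Sabatini [5, Theorem 1.1] found a set-stabilizer whose orbits have length at most 6, and whose derived length is therefore at most 3. Both theorems answer questions of Babai [1]. Our first result contains them and shows that nothing more of this kind can be said about the abstract group $G_\Delta$.

\stmt{Theorem A} Suppose that $G$ is a solvable permutation group on a finite set $\Omega$.
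\begin{enumerate}
\item For some $\Delta\subseteq\Omega$, each orbit of $G_\Delta$ has a $G_\Delta$-invariant partition into at most two parts, each of size at most 3. In particular, $G_\Delta$ embeds in a direct power of $S_3\wr S_2$.
\item For some $\Delta\subseteq\Omega$, the group $G_\Delta$ embeds in a direct power of $S_4$.
\end{enumerate}
Moreover, let $\mathcal X$ be a class of finite groups closed under isomorphisms, subgroups and finite direct products. Then every finite solvable permutation group has a set-stabilizer in $\mathcal X$ if and only if $\mathcal X$ contains $S_3\wr S_2$ or $S_4$.

\medskip
The stabilizer in (1) satisfies the conclusions of Gluck and of Sabatini simultaneously, and its Sylow 2-subgroups embed in a direct power of the dihedral group of order 8. Neither of $S_3\wr S_2$ and $S_4$ embeds in a direct power of the other, since their second derived subgroups are a nontrivial 3-group and a nontrivial 2-group. So there are exactly two minimal classes $\mathcal X$.

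Structural results do not compare $|G_\Delta|$ with $|G|$. A theorem of Seress [6, Theorem 1.2] provides three subsets whose stabilizers intersect trivially, and hence one with $|G_\Delta|\le |G|^{2/3}$. Recently, as a step in the proof of Gluck's conjecture on character degrees, Zhang [7] showed that a transitive $G$ has a subset for which $|G:G_\Delta|$ is at least the order of every nilpotent subgroup of $G_\Delta$. We find the best exponent, which turns out to be less than $1/2$.

\stmt{Theorem B} Put $\alpha=\log 24/\log 1152=0.45083\ldots$. Every finite solvable permutation group $G$ has a set-stabilizer of order at most $|G|^\alpha$. The bound is attained by $S_4\wr S_2$ in degree 8.

\medskip
Thus $|G:G_\Delta|\ge|G_\Delta|^{1.218}$ for some $\Delta$, which strengthens Zhang's theorem on permutation groups. In terms of the degree $n$, Sabatini's theorem gives a stabilizer of order at most $24^{n/4}$, where $24^{1/4}=2.21\ldots$. Here too we obtain the best constant.

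\stmt{Theorem C} Put $\beta=(2^{27}3^{10})^{1/64}=1.5905\ldots$. Every solvable permutation group of finite degree $n$ has a set-stabilizer of order at most $\beta^n$. The bound is attained by $S_4\wr S_4\wr S_4$ in degree 64.

\medskip
The three theorems are proved with different subsets. We do not know whether one subset can always satisfy both Theorem A(1) and Theorem B.

The proofs of Theorems A and C follow Sabatini's method [5, Section 2], in which five inequivalent subsets of a block are used as colors. Theorem B needs a different argument, because its bound does not pass from a wreath product to its subgroups. We filter the kernel of the action on the blocks, as Zhang does in [7, Section 3], and we tell subsets of blocks apart by their cardinalities, as Gluck does in [3]. The new ingredient is the dichotomy of Theorem 4.1.

\head{2. Primitive Groups}

Logarithms are to base 2. A $k$-coloring of a set is a map $f$ from it to $\{1,\ldots,k\}$, and $G_f$ is the subgroup of $G$ preserving each color class. Two subsets or colorings are equivalent if they lie in the same $G$-orbit.

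In this section $P$ is a primitive solvable group of degree $m\ge2$. We write $P=VM$, where $P$ acts on the vector space $V$ of order $m=p^d$, the subgroup $V$ acts by translations, and $M\le\GL(d,p)$ is irreducible. Put $\mu=|M|$. We use the following known facts.

\stmt{Theorem 2.1}
\begin{enumerate}
\item ([2, Theorem 1], [4, Theorem 5.6]) If $m>9$, then $P_R=1$ for some $R\subseteq V$ with $|R|\ne m/2$.
\item ([6]) Some set of at most four points has trivial pointwise stabilizer in $P$.
\item ([4, Corollary 2.13 and pp. 88--90]) Up to conjugacy, $M\le\GaL(1,m)$ if $m=8$ or $32$; $M\le\GaL(1,16)$ or $M\le \GL(2,2)\wr S_2$ if $m=16$; and $M\le\GaL(1,27)$ or $M\le Z_2\wr S_3$ if $m=27$.
\end{enumerate}

\stmt{Lemma 2.2} In each of the following cases there are subsets $R\subset R'$ of $V$ with $|R'|=|R|+1$ and with the stated properties.
\begin{enumerate}
\item $m=p\ge5$. Here $|R|=2$, and $P_R$ and $P_{R'}$ have order at most 2.
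\item $m=8$. Here $|R|=3$, and the orders of $P_R$ and $P_{R'}$ divide $|P|/56\in\{1,3\}$.
\item $m=9$. Here $|R|=3$, and $P_R$ and $P_{R'}$ embed in $S_3$ and have no orbit of length greater than 3. Their orders are at most 2 if $3\nmid\mu$, and at most 3 if $M=\SL(2,3)$.
\end{enumerate}

\pf (1) Take $R=\{0,1\}$ and $R'=\{0,1,-1\}$. Only the identity fixes two points, so $|P_R|\le2$. If $x\mapsto ax+b$ preserves $R'$, then summing over $R'$ gives $3b=0$. Hence $b=0$ and $a=\pm1$.

(2) We have $\mu=7$ or $21$. Let $R'$ be a 4-set with nonzero sum, and let $R$ be a 3-subset of it. The involutions of $P$ are translations, and these preserve neither set. Elements of order 7 have a 7-cycle, and also preserve neither set.

(3) Let $v,w$ be a basis of $V$. Take $R=\{0,v,w\}$ and $R'=R\cup\{-v\}$. The group $P_R$ acts faithfully on $R$. It preserves the set $\{-v,-w,-v-w\}$ of third points of the lines joining two points of $R$, so its orbits have length at most 3. The only line in $R'$ is $L=\{0,v,-v\}$. So $P_{R'}$ fixes $w$, preserves each coset of $L$, and acts faithfully on $L$. Neither stabilizer contains a nontrivial translation, and their involutions have linear part of determinant $-1$. This gives the last assertion.

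\stmt{Lemma 2.3} If $m\ge5$, then $P$ has five inequivalent 3-colorings with trivial stabilizer, each of which gives the first color to at least $m/9$ points.

\pf For $m\le9$ we list partitions of $V$ into three nonempty parts such that only the identity preserves every part. We name the first two parts only.

For $m=5$ use $\{0\},\{1\}$ and also $\{0\},\{1,2\}$. For $m=7$ use $\{0\},\{1,2\}$. For $m=8$ split the set $R$ of Lemma 2.2 into parts of sizes 1 and 2; this works because an element of order 3 fixes only two points. For $m=9$ use $R=\{0,v,w\}$ and $\{-v,v+w\}$. An element preserving these two sets preserves $\{-v,-w,-v-w\}$, so it fixes $-v$ and $v+w$. It then preserves the line $L$ and fixes $w$. As $-v$, $v+w$, $w$ are not collinear, it is the identity. In each degree, assigning colors to the parts in all possible ways gives six different triples of class sizes.

If $m>9$, then by Theorem 2.1 and complementation $P_R=1$ for some $R$ with $|R|<m/2$. Give $R$ the second color, give $j$ other points the third, where $0\le j\le4$, and give the rest the first. The first color is used at least $(m-7)/2\ge m/9$ times.

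\medskip
We will prove the two numbered parts of Theorem A together. In \emph{Case 1}, a permutation group is ``good'' if each orbit has an invariant partition into at most two parts of size at most 3, and ``very good'' if its orbits have length at most 3. In \emph{Case 2}, it is ``good'' if it embeds in a direct power of $S_4$, and ``very good'' if its orbits have length at most 2.

In both cases, subgroups of good groups are good, and so are direct products of good groups acting on disjoint sets. If $K$ is very good, then $K$ and the imprimitive group $K\wr S_2$ are good. A subset is called good or very good if its stabilizer is.

\stmt{Lemma 2.4} Let $m\le9$. In both cases, $V$ has a family of good subsets of distinct sizes such that one of the following holds.
\begin{enumerate}
\item[(a)] It has five members.
\item[(b)] It has three members, all very good.
\item[(c)] It has four members, at least two of them very good.
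\end{enumerate}

\pf For $m=2$, the sizes $0,1,2$ give (b). For $m=3$, the sizes $0,1,2,3$ give (c). For $m=4$, the sizes $1,2,3$ give (b) in Case 1, and the sizes $0,\ldots,4$ give (a) in Case 2.

Now take $R$ and $R'$ from Lemma 2.2. For $m=5$, the set $R$ and its complement are very good. A point and its complement are good, since their stabilizer lies in a cyclic group of order 4. So (c) holds. For $m=7$, and in Case 1 for $m=8$ and $m=9$, the sets $R$, $R'$ and $V-R$ give (b).

There remains Case 2 with $m=8$ or $9$. The sets $R$, $R'$ and $V-R$ are good, so (a) will follow if some 2-set, and hence also its complement, is good. For $m=8$ the group $P$ is doubly transitive, and the stabilizer of a 2-set has order $|P|/28$, a divisor of 6. For $m=9$ the stabilizer of $\{v,-v\}$ fixes 0 and lies in a Borel subgroup $S_3\times Z_2$ of $\GL(2,3)$. These groups embed in $S_4\times S_4$.

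\medskip
For Theorem B we need small subsets with small stabilizers. Put
$$e(k,m)=\max\{0,\ 0.585k-m/15\}.$$

\stmt{Lemma 2.5} Suppose that $P$ is not $S_2$, $S_3$, $A_4$ or $S_4$. Then there are subsets $R\subset R'$ of $V$ with $k=|R|\le m/2$ and $|R'|=k+1$, and a number $s\ge\max\{|P_R|,|P_{R'}|\}$, such that
\begin{equation}
\log s+e(k,m)+0.1\le0.45\log|P|. \tag{2.1}
\end{equation}

\pf We first treat the groups in the table below. If $m=p$ and $\mu\le2$, take $R=\{0\}$, $R'=\{0,1\}$ and $s=\mu$. In the other rows with $m=p$, 8 or 9, use Lemma 2.2. When $m=9$, irreducibility gives $\mu\ge4$. If also $3\mid\mu$, then $M$ has two Sylow 3-subgroups and so contains $\SL(2,3)$.

In the last row $m=16$ and $M\le\GL(2,2)\wr S_2$. Thus $P\le S_4\wr S_2$ in the product action on the 16 edges of the complete bipartite graph $K_{4,4}$. Let $R\subset R'$ be paths with four and five edges. Their stabilizers in $S_4\wr S_2$ have orders 4 and 2. Since $O_2(M)=1$, if $\mu<12$ then $M$ would be $1$, $Z_3$, $S_3$ or $Z_3\times Z_3$. None of these has an irreducible module of dimension 4 over $\GF(2)$. Hence $|P|\ge192$.

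\begin{center}
\begin{tabular}{l|c|c|c|c|c}
 & $|P|\ge$ & $k$ & $s$ & left side $\le$ & right side $\ge$\\ \hline
$m=p\ge3$, $\mu=1$ & 3 & 1 & 1 & 0.49 & 0.71\\
$m=p\ge5$, $\mu=2$ & 10 & 1 & 2 & 1.36 & 1.49\\
$m=p\ge5$, $\mu\ge3$ & 20 & 2 & 2 & 1.937 & 1.944\\
$m=8$, $\mu=7$ & 56 & 3 & 1 & 1.33 & 2.61\\
$m=8$, $\mu=21$ & 168 & 3 & 3 & 2.91 & 3.32\\
$m=9$, $3\nmid\mu$ & 36 & 3 & 2 & 2.26 & 2.32\\
$m=9$, $\mu=24$ & 216 & 3 & 3 & 2.85 & 3.48\\
$m=9$, $\mu=48$ & 432 & 3 & 6 & 3.85 & 3.93\\
$m=16$, $P\le S_4\wr S_2$ & 192 & 4 & 4 & 3.38 & 3.41
\end{tabular}
\end{center}

In all remaining cases $d\ge2$ and $m\ge16$. Irreducibility gives $\mu\ge3$, and $\mu\ge5$ if $m=16$. So $|P|\ge75$.

Suppose that $m\in\{16,25,27,32\}$. By Theorem 2.1 we may assume that $M$ lies in $\GaL(1,m)$, $\GL(2,5)$ or $Z_2\wr S_3$, so $\mu\le480$. There are distinct nonzero vectors $v,w$ with $C_M(v)\cap C_M(w)=1$. In the three cases take, respectively, 1 and a primitive element of the field, a basis, and the vectors $(1,1,0)$ and $(1,0,1)$. Since $|C_M(v)||C_M(w)|\le\mu$, we may assume that $|C_M(v)|\le\mu^{1/2}$. Take $R=\{0,v\}$, $R'=\{0,v,w\}$ and $s=\max\{6,2\mu^{1/2}\}$. As $e(2,m)<0.104$, inequality (2.1) follows from
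$$\log6+0.204<0.45\log75\quad\mbox{and}\quad 1.204+\tfrac12\log\mu<0.45(4+\log\mu).$$

Finally suppose that $m\ge49$, so that $e(k,m)=0$ for $k\le4$. By Theorem 2.1 there are distinct nonzero vectors $v_1,v_2,v_3$ whose centralizers in $M$ intersect trivially. If $|P|\ge1400$, let $R=\{0,v_1,v_2,v_3\}$, and obtain $R'$ by adding any point. Both stabilizers embed in $S_5$ and are solvable. So we may take $s=24$, and $\log24+0.1<0.45\log1400$.

If $|P|<1400$, then $3\le\mu\le28$. The product of the three indices $|M:C_M(v_i)|$ is at least $\mu$, so one of the vectors, say $v$, has $|C_M(v)|\le\mu^{2/3}$. Arguing in the same way in $C_M(v)$, one of the other two, say $w$, has $|C_M(v)\cap C_M(w)|\le\mu^{1/3}$. Take $R=\{0,v\}$, $R'=\{0,v,w\}$ and $s=\max\{2\mu^{2/3},6\mu^{1/3}\}$. The right side of (2.1) exceeds $2.52+0.45\log\mu$. For $3\le\mu\le28$, this exceeds both $1.1+\frac23\log\mu$ and $2.685+\frac13\log\mu$.

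\head{3. The General Case: Structure}

\noindent\textit{Notation.} From now on wreath products act imprimitively. Given permutation groups $(W,\Lambda)$ and $(T,I)$, the group $W\wr T$ acts on $\Lambda\times I$. Let $\Delta_1,\ldots,\Delta_k$ be pairwise inequivalent subsets of $\Lambda$. A $k$-coloring $f$ of $I$ determines the subset $\bigcup_{i\in I}\Delta_{f(i)}\times\{i\}$, whose stabilizer in $W\wr T$ is
\begin{equation}
\Bigl(\prod_{i\in I}W_{\Delta_{f(i)}}\Bigr)\rtimes T_f. \tag{3.1}
\end{equation}
Inequivalent colorings give inequivalent subsets. If $T=S_m$, then $f$ is determined up to equivalence by its multiset of colors, which we call its type. If color $j$ occurs $n_j$ times, then (3.1) is the direct product of the groups $W_{\Delta_j}\wr S_{n_j}$.

A transitive solvable group of degree greater than 1 lies in some $B\wr T$, where $B$ is primitive and solvable of degree at least 2, and $T$ is transitive and solvable. If $T$ has degree greater than 1, we may decompose it in the same way. We then have $G\le(B\wr P)\wr U$, with $P$ primitive and solvable and $U$ transitive and solvable. Here $T$ or $U$ may have degree 1.

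\stmt{Theorem 3.1} Let $T$ be a finite solvable permutation group.
\begin{enumerate}
\item (Seress [6, Theorem 1.2]) Some 5-coloring has trivial stabilizer in $T$.
\item (Sabatini [5, Theorem 2.13]) Some 3-coloring has a stabilizer whose orbits have length at most 2.
\end{enumerate}

\stmt{Lemma 3.2} Let $B$ and $P$ be primitive solvable groups of degree at least 2, with $B$ of degree at most 9. In both Case 1 and Case 2, the group $B\wr P$ has five inequivalent good subsets.

\pf Use as colors the subsets that Lemma 2.4 provides for $B$. Let $P$ have degree $m$. If $m\ge5$, apply Lemma 2.3 and (3.1) with any three of these colors.

If $m\le4$, we may assume that $P=S_m$. A type gives a good subset if each very good color occurs at most twice and each other color at most once. The number of such types is at least the coefficient of $x^m$ in
$$(1+x)^5,\qquad(1+x+x^2)^3,\qquad(1+x+x^2)^2(1+x)^2,$$
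according as (a), (b) or (c) holds. For $m=2,3,4$ these coefficients are $10,10,5$, then $6,7,6$, and then $8,10,8$.

\stmt{Theorem 3.3} In both Case 1 and Case 2, every finite solvable permutation group $(G,\Omega)$ has a good subset.

\pf We use induction on $|\Omega|$. As $G$ lies in the direct product of the groups it induces on its orbits, we may assume that $G$ is transitive and $|\Omega|>1$. Write $G\le B\wr T$ as above.

Suppose that $B$ has degree greater than 9. By Theorem 2.1 it has two inequivalent subsets with trivial stabilizer, namely $R$ and its complement. By induction $T$ has a 2-coloring $f$ with $T_f$ good. The group (3.1) is then $T_f$, acting on a disjoint union of copies of $I$, and so it is good.

Suppose that $B$ has degree at most 9. If $T$ has degree 1, apply Lemma 2.4. Otherwise $G\le(B\wr P)\wr U$. Use as colors the five subsets of Lemma 3.2, and choose a 5-coloring $f$ with $U_f=1$. Then (3.1) is a direct product of good groups on disjoint sets.

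\pf[Proof of Theorem A] Theorem 3.3 gives (1) and (2), and hence the ``if'' part of the last assertion. The ``only if'' part follows from the next example.

\stmt{Example 3.4} Let $G=S_4\wr S_4\wr S_2$, of degree 32. Sabatini [5, Example 2.11] showed that $G$ has no metabelian set-stabilizer. We claim that in fact every $G_\Delta$ has a subgroup isomorphic to $S_4$ or to $S_3\wr S_2$.

The permuted set has two halves, each made up of four blocks of size 4. If $\Delta$ meets some block in 0 or 4 points, then $G_\Delta$ contains $S_4$. If it meets two blocks of one half in 1 point each, or in 3 points each, then $G_\Delta$ contains $S_3\wr S_2$. If it meets three blocks of one half in 2 points each, then $G_\Delta$ contains $Z_2\wr S_3\cong S_4\times Z_2$. In the only remaining case, the intersections have sizes $1,2,2,3$ in both halves. Then $G_\Delta\cong K\wr S_2$ for a group $K$ containing $S_3$.

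\head{4. The General Case: Order}

Define the cost of $\Delta\subseteq\Omega$ by
$$c_G(\Delta)=\log|G_\Delta|-\alpha\log|G|.$$
A subset and its complement have the same cost. Call $\Delta$ balanced if $|\Delta|=|\Omega|/2$. We say that $(G,\Omega)$ is ``free'' if some unbalanced subset has cost at most 0. We say that it is ``tied'' if, for some parameter $t$ with $1/15\le t\le1/10$, a balanced subset has cost at most $-t$ and an unbalanced subset has cost at most $\alpha+t$.

We will use the estimates
$$0.45<\alpha<0.451,\qquad\alpha\log6>1.165,\qquad\alpha\log24>2.067.$$
Put $t_0=\alpha\log24-2=0.0670\ldots$, which lies between $1/15$ and $1/10$. Since $1152=2\cdot24^2$, the definition of $\alpha$ gives
$$\log6-\alpha\log24=\alpha+t_0.$$
In particular $S_4$ is tied, with parameter $t_0$.

\stmt{Theorem 4.1} Every solvable permutation group $(G,\Omega)$ on a finite nonempty set is free or tied.

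\pf We use induction on $|\Omega|$. If $|\Omega|=1$, the empty set shows that $G$ is free. Otherwise choose a partition $\Omega=\Omega_1\cup\cdots\cup\Omega_m$ as follows. If $G$ is intransitive, take two nonempty invariant subsets. If $G$ is transitive, take a system of maximal proper blocks, which may be points. Let $P=G/N$ be the group induced on $\{1,\ldots,m\}$. In the first case $P=1$, and in the second $P$ is primitive.

Let $K_0=N$, and let $K_i$ be the pointwise stabilizer in $N$ of $\Omega_1\cup\cdots\cup\Omega_i$. Let $N_i\cong K_{i-1}/K_i$ be the group induced by $K_{i-1}$ on $\Omega_i$. Then $|G|=|P|\prod_i|N_i|$. By induction each $(N_i,\Omega_i)$ is free or tied. Call the index $i$ free if $N_i$ is free. Otherwise call $i$ tied, and let $t_i$ be a parameter for $N_i$.

For each $i$ choose an unbalanced subset of $\Omega_i$ as in the relevant definition. Of this set and its complement in $\Omega_i$, call the larger $\Delta_i^+$ and the smaller $\Delta_i^-$. If $i$ is tied, choose also a balanced subset $\Delta_i^0$ as in the definition. The cost of $\Delta_i^\epsilon$ for $N_i$ is at most the price $q_i(\epsilon)$, where
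$$q_i(\pm)=0\ \mbox{ for $i$ free},\qquad q_i(\pm)=\alpha+t_i\ \mbox{ and }\ q_i(0)=-t_i\ \mbox{ for $i$ tied}.$$

A signing is a map $f:\{1,\ldots,m\}\to\{+,0,-\}$ that is nonzero at every free index. It determines the subset $\Delta=\bigcup_i\Delta_i^{f(i)}$. An element of $G_\Delta$ can send $\Omega_i$ to $\Omega_j$ only if $f(i)=f(j)$, since $f(i)$ is the sign of $|\Delta\cap\Omega_i|-|\Omega_i|/2$. So $G_\Delta N/N\le P_f$. Also $(G_\Delta\cap K_{i-1})/(G_\Delta\cap K_i)$ embeds in the stabilizer of $\Delta_i^{f(i)}$ in $N_i$. Therefore
$$c_G(\Delta)\le C(f):=\sum_iq_i(f(i))+\log|P_f|-\alpha\log|P|.$$

Two signings that differ at exactly one index give subsets of different sizes, at most one of which is balanced. It therefore suffices to find two such signings $f$ and $f'$ with either
\begin{enumerate}
\item[(i)] $C(f)\le0$ and $C(f')\le0$, or
\item[(ii)] $C(f)\le-t$ and $C(f')\le\alpha+t$ for some $t\in[1/15,1/10]$.
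\end{enumerate}
Indeed (i) makes $G$ free. Condition (ii) makes $G$ tied if the subset given by $f$ is balanced, and free if it is not.

Suppose first that $P=1$. If some index is free, let $f$ and $f'$ differ there, and let them take a common value of price at most 0 at the other index. Then (i) holds. If both indices are tied, say with $t_1\le t_2$, take $f=(0,0)$ and $f'=(+,0)$. Then $C(f)\le-t_1$ and $C(f')\le\alpha$, so (ii) holds.

Next suppose that $P=S_m$ with $2\le m\le4$. Let $r$ be the number of free indices. Having fixed the prices, list the free indices first and then the tied ones in order of increasing $t_i$. The following bounds come directly from the definition of $C$.

\begin{center}
\begin{tabular}{c|c|l|r|l|r}
$P$ & $r$ & $f$ & $C(f)\le$ & $f'$ & $C(f')\le$\\ \hline
$S_2$ & 2 & $(+,-)$ & $-0.45$ & $(+,+)$ & $0.55$\\
 & $0,1$ & $(+,0)$ & $0$ & $(-,0)$ & $0$\\ \hline
$S_3$ & 3 & $(+,+,-)$ & $-0.16$ & $(+,-,-)$ & $-0.16$\\
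 & 2 & $(+,-,0)$ & $-1.16$ & $(+,+,0)$ & $-0.16$\\
 & 1 & $(+,0,0)$ & $-0.16$ & $(-,0,0)$ & $-0.16$\\
 & 0 & $(+,-,0)$ & $-0.16$ & $(+,0,0)$ & $0.29$\\ \hline
$S_4$ & 4 & $(+,+,-,-)$ & $-t_0$ & $(+,+,+,-)$ & $\alpha+t_0$\\
 & 3 & $(+,+,-,0)$ & $-1.06$ & $(+,-,-,0)$ & $-1.06$\\
 & 2 & $(+,-,0,0)$ & $-1.06$ & $(+,+,0,0)$ & $-0.06$\\
 & 1 & $(+,-,0,0)$ & $-0.61$ & $(+,+,0,0)$ & $0.39$\\
 & 0 & $(+,-,0,0)$ & $-0.16$ & $(+,-,+,0)$ & $0.49$
\end{tabular}
\end{center}

\noindent For instance, the last entry is
$$3\alpha+(t_1+t_2+t_3-t_4)+1-\alpha\log24<1.353+0.2+1-2.067.$$
The second row satisfies (i). The row with $r=4$ satisfies (ii) with $t=t_0$, and all other rows satisfy (ii) with $t=1/10$. If $P=A_4$, use the signings given for $S_4$. Each is fixed by a transposition, so replacing $S_4$ by $A_4$ lowers $C$ by $1-\alpha$.

For every other primitive $P$, take $R$, $R'$, $k$ and $s$ from Lemma 2.5. Given $X\subseteq\{1,\ldots,m\}$, let $f_X$ be the signing that is $-$ on $X$, is $+$ at the free indices outside $X$, and is 0 elsewhere. Its stabilizer lies in $P_X$.

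Let $X$ be the image of $R$ under a uniformly random element of $P$. By transitivity, each index lies in $X$ with probability $k/m\le1/2$. A free index has price 0, and the expected price of a tied index $i$ is
$$\frac km\,\alpha-\Bigl(1-\frac{2k}m\Bigr)t_i\le\frac km\Bigl(\alpha+\frac2{15}\Bigr)-\frac1{15}\le\frac{e(k,m)}m.$$
After replacing $R$ and $R'$ by their images under a suitable element of $P$, we may thus assume that the total price of $f_R$ is at most $e(k,m)$. The signing $f_{R'}$ differs from $f_R$ at exactly one index, where the price rises by at most $\alpha+0.2$. Now (2.1) gives $C(f_R)\le-0.1$ and $C(f_{R'})\le\alpha+0.1$. So (ii) holds, and the proof is complete.

\pf[Proof of Theorem B] Whether $G$ is free or tied, some subset has cost at most 0. For sharpness, see Example 4.3.

\medskip
The bound in Theorem C does pass to subgroups, so we return to the notation of Section 3. We have
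$$\beta^2>2.5,\qquad\beta^4>6,\qquad\beta^7>25,\qquad\beta^{12}>262,\qquad\beta^{16}=576\cdot72^{1/4}.$$

\stmt{Lemma 4.2} Let $W$ and $T$ be solvable permutation groups of degrees $r$ and $m$, and suppose that $T$ has a set-stabilizer of order at most $\beta^m$. Let $s_1,s_2,\ldots$ be the orders of the stabilizers in $W$ of some pairwise inequivalent subsets. Then $W\wr T$ has a set-stabilizer of order at most $\beta^{rm}$ under any one of the following conditions.
\begin{enumerate}
\item $(s_1s_2)^{1/2}\le\beta^{r-1}$.
\item $(s_1s_2s_3)^{1/3}\le\beta^r/\sqrt2$.
\item $s_1,\ldots,s_5\le\beta^r$.
\end{enumerate}

\pf Let $k=2$, 3 or 5, respectively. By the hypothesis on $T$ and Theorem 3.1, there is a $k$-coloring $f$ with $|T_f|$ at most $\beta^m$, $2^{m/2}$ or 1, respectively. Permuting the colors cyclically does not change $T_f$. Over these $k$ permutations, the geometric mean of $\prod_is_{f(i)}$ is $(s_1\cdots s_k)^{m/k}$. Choose a permutation for which the product is at most this mean, and apply (3.1).

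\pf[Proof of Theorem C] We use induction on $n$, so the hypothesis on $T$ in Lemma 4.2 will always be satisfied. We may assume that $G$ is transitive and $n>1$. Write $G\le B\wr T$, with $B$ primitive of degree $r$.

If $r\ne4$, then condition (1) holds for $W=B$. For $r=2$ take $(s_1,s_2)=(1,2)$, and for $r=3$ take $s_1=s_2\le2$. For $5\le r\le9$ use the set $R$ of Lemma 2.2 and its complement, so that $s_1=s_2\le6$. For $r>9$ use Theorem 2.1.

We may therefore assume that $B=S_4$. As colors we use the subsets of sizes $1,2,3$, whose stabilizers have orders $6,4,6$, all less than $\beta^4$. If $T$ has degree 1 we are done. Otherwise $G\le W\wr U$ with $W=S_4\wr P$, and we may assume that $P$ is symmetric if its degree is at most 4. If $P$ has degree at least 5, then Lemma 2.3 gives condition (3). If $P=S_2$, the types $(1,2)$ and $(2,3)$ have stabilizers of order 24, which gives (1). If $P=S_3$, the types $(1,2,3)$, $(1,2,2)$ and $(2,2,3)$ have stabilizers of orders 144, 192 and 192. Their geometric mean is less than $175<\beta^{12}/\sqrt2$, which gives (2).

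So let $W=S_4\wr S_4$. Define the weight of a subset to be the order of its stabilizer in $W$ divided by 576. We have the following seven inequivalent subsets.

\begin{center}
\begin{tabular}{l|l|c}
name & type & weight\\ \hline
$a$ & $(1,2,2,3)$ & 2\\
$b_1,b_2$ & $(1,1,2,3)$, $(1,2,3,3)$ & 3\\
$c_1,\ldots,c_4$ & $(1,1,2,2)$, $(2,2,3,3)$, $(1,2,2,2)$, $(2,2,2,3)$ & 4
\end{tabular}
\end{center}

\noindent Put $\gamma=72^{1/4}$, so that $\beta^{16}=576\gamma$. If $U$ has degree 1, then $a$ suffices. Otherwise $G\le(W\wr Q)\wr U'$ with $Q$ primitive of degree $m\ge2$. By condition (3), it is enough to find five inequivalent subsets for $W\wr Q$ whose stabilizers have order at most $576^m\gamma^m$. We divide all orders by $576^m$.

For $m=2$, the six types $(a,b_i)$ and $(a,c_j)$ give at most $8<\gamma^2$. For $m=3$, the eight types $(a,b_i,c_j)$ give $24<\gamma^3$. For $m=4$, the five types $(a,b_1,b_2,c_j)$ and $(a,a,b_1,b_2)$ give at most $72=\gamma^4$. For $m\ge5$, apply Lemma 2.3 with the colors $a,b_1,b_2$, taking $a$ first. This gives at most $(2\cdot3^8)^{m/9}$, which is less than $\gamma^m$. The upper bound is proved, and sharpness is shown below.

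\stmt{Example 4.3} Suppose that the orbits of $W$ on subsets have stabilizers of orders $s_1,s_2,\ldots$. By (3.1), a set-stabilizer in $W\wr S_m$ has order $\prod_js_j^{n_j}n_j!$, where $\sum_jn_j=m$. This is a product of $m$ terms from the lists $s_j,2s_j,3s_j,\ldots$, with an initial segment taken from each list. For $W=S_4$ the lists are
$$4,8,12,16,\ldots;\qquad6,12,18,\ldots\ \mbox{(twice)};\qquad24,48,\ldots\ \mbox{(twice)}.$$

The smallest set-stabilizer in $S_4\wr S_2$ therefore has order $4\cdot6=24=1152^\alpha$, so Theorem B is sharp. Equality also holds for direct powers of this group acting on disjoint sets. Nor can $\alpha$ be lowered for transitive groups of large degree, since $(S_4\wr S_2)\wr Z_p$ has order $p\cdot1152^p$ and all its set-stabilizers have order at least $24^p$.

In $S_4\wr S_4$, the lists show that the only products less than $4\cdot6\cdot8\cdot12=2304$ are $4\cdot6\cdot6\cdot8$ and $4\cdot6\cdot6\cdot12$. These come from $a$, $b_1$ and $b_2$, so every other orbit has weight at least 4. Applying the rule once more, the smallest set-stabilizer in $H=S_4\wr S_4\wr S_4$ has order
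$$576^4\cdot2\cdot3\cdot3\cdot4=2^{27}3^{10}=\beta^{64}.$$
Thus Theorem C is sharp for $H$, and hence for $H\wr T$ for every finite solvable permutation group $T$.

\head{References}

\noindent\textbf{1}. L. Babai, Asymmetric coloring of locally finite graphs and profinite permutation groups: Tucker's Conjecture confirmed, J. Algebra 607(2022), 64--106.

\medskip\noindent\textbf{2}. D. Gluck, Trivial set-stabilizers in finite permutation groups, Canad. J. Math. 35(1983), 59--67.

\medskip\noindent\textbf{3}. D. Gluck, Set-stabilizers in solvable permutation groups, J. Group Theory 28(2025), 1297--1305.

\medskip\noindent\textbf{4}. O. Manz and T. R. Wolf, Representations of solvable groups, Cambridge University Press, Cambridge, 1993.

\medskip\noindent\textbf{5}. L. Sabatini, On stabilizers in finite permutation groups, Bull. London Math. Soc. 58(2026), no. 1. Numbering as in arXiv:2411.18534.

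\medskip\noindent\textbf{6}. \'A. Seress, The minimal base size of primitive solvable permutation groups, J. London Math. Soc. (2) 53(1996), 243--255.

\medskip\noindent\textbf{7}. B. Zhang, A proof of Gluck's conjecture, arXiv:2608.11525.

\end{document}
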